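\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Uniqueness and non-existence of steady states for open systems with particle-disk interactions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study particles that exchange energy with rotating disks in a billiard table coupled to heat baths. On any table in which the baths can reach every disk, at most one steady state is absolutely continuous. If every disk can be reached head-on, there is at most one steady state, and it attracts almost every initial state in total variation. Without this condition singular steady states can occur. Existence can fail arbitrarily close to equilibrium: for any two distinct Maxwellian baths we construct a table, with at most two disks, that has no steady state.
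\end{abstract}

\section*{Introduction.}

Mechanical models of heat conduction are studied through their non-equilibrium steady states, whose existence and uniqueness are usually assumed. We examine both properties for the rotating disk models introduced in \cite{RKN,LLM} and developed in \cite{EY,LY}. In these models point particles move in a planar table and trade energy with pinned, freely turning disks. They are injected at random through openings in the boundary and are lost when they return to one. The injections are the only source of randomness.

Yarmola \cite{Y1} treated a row of identical disks in a rectangle. She proved that an invariant probability measure giving no weight to trapped particles is absolutely continuous and ergodic, and therefore unique. She suggested that the theorem might extend to other geometries, and left existence open.

We address both questions. Theorem \ref{thm:ac} gives uniqueness and ergodicity of the absolutely continuous steady state on an arbitrary table, under the necessary condition that every disk can be reached. Theorem \ref{thm:main} excludes singular steady states and adds convergence in total variation, under a geometric condition which the rectangle satisfies. Theorem \ref{thm:sing} shows that this condition cannot be omitted. Theorem \ref{thm:none} shows that existence cannot be added to the conclusion: \emph{two Maxwellian baths admit a steady state on every table if and only if they are equal.} In our examples the baths drive a refrigerator which makes the spin of a disk extremely small. That disk then brings particles almost to rest, too often for a steady state to exist.

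Out of equilibrium, existence has been proved for a system with a fixed number of particles, each of which hits the disk at most once between visits to a reservoir \cite{Y2}. Non-existence is known for oscillators coupled to a bath at infinite temperature \cite{H2}, and a freezing of particles was observed in a different transport model in \cite{EY2}. We know of no earlier example of non-existence for rotating disks between Maxwellian baths.

Several ideas in the uniqueness proofs are borrowed. Controlling the disks one after another with fast particles is due to Eckmann and Jacquet \cite{EJ} and was used in \cite{Y1}. The argument that removes the singular part of an invariant measure comes from \cite{BLY,Y1}. Deducing irreducibility from the ergodicity of an explicit invariant measure is an idea that Hairer \cite{H1} used for diffusions.

Our counterexamples use carefully shaped mirrors. They do not decide whether the rectangle itself has a steady state for all Maxwellian baths. That problem remains open, and we settle only a special case of it in Theorem \ref{thm:rect}.

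Section \ref{s:model} describes the model and section \ref{s:results} states the results. Section \ref{s:outline} reduces Theorems \ref{thm:ac} and \ref{thm:main} to three propositions, which are proved in sections \ref{s:gibbs}--\ref{s:flush}. Section \ref{s:none} proves Theorem \ref{thm:none}, and section \ref{s:last} the two remaining theorems.

\section{Model Description.}\label{s:model}

\subsection{Dynamics of closed systems}

Let $\Gamma_0\subset\mathbb R^2$ be a compact region, possibly with holes, bounded by finitely many smooth arcs that meet only at their endpoints. Its interior contains disjoint closed disks $D_1,\dots,D_N$. The \emph{table} $\Gamma$ is $\Gamma_0$ with the interiors of the disks removed. The disk $D_j$ has radius $R_j$, moment of inertia $\eta_jR_j^2$ with $0<\eta_j<\infty$, angular position $\varphi_j$, and \emph{spin} $a_j=R_j\dot\varphi_j$.

Particles have unit mass, move freely, and reflect specularly from $\partial\Gamma_0$. At a collision with a disk the normal velocity, of size $n\ge0$, is reversed. The counterclockwise tangential velocity changes from $u$ to $w$ and the spin from $a$ to $a'$, where
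\begin{equation}\label{eq:rule}
u+w=a+a',\qquad u-w=\eta\,(a'-a).
\end{equation}
This is the rule used in \cite{Y1}. Each of the pairs $(u,a)$, $(w,a')$, $(u,w)$, $(a,a')$ determines the other two variables linearly. The map $(u,a)\mapsto(w,a')$ is a reflection preserving $u^2+\eta a^2$. For $\eta=1$ it is the exchange $w=a$, $a'=u$.

At a collision time we record the outgoing state. The motion is left undefined if a particle hits a corner or otherwise cannot be continued, if reflections accumulate, or if two particles hit the same disk at once.

\subsection{Dynamics of open systems}

Finitely many closed straight segments of $\partial\Gamma_0$ are \emph{openings}. We denote their union by $\gamma$ and call the rest of $\partial\Gamma_0$ the wall. A particle that reaches $\gamma$ is removed. Particles are injected according to a Poisson process of intensity $dt\,\nu(dq\,dv)$. Throughout, $\nu$ is a finite measure on the inward vectors based on $\gamma$, with an almost everywhere positive density. An opening is attached to the \emph{Maxwellian bath} $(T,\rho)$ if on that opening
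\[
\nu(dq\,dv)=\rho\,(2\pi T^3)^{-1/2}\,v_\perp e^{-|v|^2/2T}\,dq\,dv .
\]
Thus $T>0$ is the temperature and $\rho>0$ is the injection rate per unit length.

The phase space is $\Omega=\bigsqcup_{k\ge0}\Omega_k$, where a point of $\Omega_k$ consists of $k$ unlabelled particles and the coordinates $(\varphi_j,a_j)$. We write $m$ for Lebesgue measure on $\Omega$ and $m_0$ for its restriction to the set $\Omega_0$ of empty states. The resulting Markov process is $X_t$, with transition probabilities $P_t$.

\subsection{Problems of interest}

A \emph{flight} is a piece of billiard trajectory that begins and ends on $\gamma\cup\bigcup_j\partial D_j$ and meets this set nowhere else. It is \emph{regular} if it has finitely many reflections, and these and its two ends are transversal and avoid corners and endpoints of openings. Regularity persists under small perturbations. We use two standard facts about billiards. Flights preserve the measure
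\[
d\lambda=\tfrac12\cos\psi\,d\psi\,dq ,
\]
where $\psi$ is the angle to the normal. By Poincar\'e recurrence, almost every ray leaving a disk or an opening begins a regular flight.

A \emph{path} is a finite sequence of regular flights, each beginning at the point of a disk where the previous one ended. No reflection law is imposed at these points. A point of a disk is \emph{accessible} if a path joins it to an opening. For each $l$, the points joined to an opening by at most $l$ flights form an open set.

\begin{definition}
Follow a particle as a billiard ball, letting it pass straight through tangential contacts with disks. It is \emph{trapped} unless it reaches an opening, or its first transversal hit on a disk occurs at an accessible point. Let $\Omega^*$ be the set of states with no trapped particle. A \emph{steady state} is a probability measure $\mu$ with $\mu(\Omega^*)=1$, starting from which the process is almost surely defined for all times, and such that $\mu P_t=\mu$ for all $t$.
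\end{definition}

\begin{definition}
A table satisfies the \emph{head-on condition} if its disks can be numbered so that, for each $j$, some path from an opening ends perpendicularly on $D_j$ and before that meets no disks other than $D_1,\dots,D_{j-1}$.
\end{definition}

\section{Results.}\label{s:results}

\begin{theorem}\label{thm:ac}
Suppose that every disk has an accessible point. Then at most one steady state is absolutely continuous with respect to $m$. If there is one, it is ergodic and equivalent to $m|_{\Omega^*}$.
\end{theorem}

The hypothesis is necessary, since the spin of a disk without accessible points is conserved. It holds, for instance, whenever the ordinary billiard in $\Gamma$ is ergodic.

\begin{theorem}\label{thm:main}
Under the head-on condition there is at most one steady state. If a steady state $\mu$ exists, it is equivalent to $m|_{\Omega^*}$, and
\[
\|P_t(X,\cdot)-\mu\|_{TV}\to0\quad(t\to\infty)\qquad\text{for $m$-almost every }X\in\Omega^* .
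\]
\end{theorem}

\begin{theorem}\label{thm:none}
Let $(T_L,\rho_L)\ne(T_R,\rho_R)$. There is a table satisfying the head-on condition, with at most two disks and $\eta=1$, which has no steady state when its left openings are attached to the Maxwellian bath $(T_L,\rho_L)$ and its right openings to $(T_R,\rho_R)$.

If $\rho_L\ne\rho_R$, the table can be taken to be a square with one central disk, open along its two vertical sides, to which fixed obstacles have been added.
\end{theorem}

For equal baths every table has a steady state, by Proposition \ref{p:gibbs} below.

\begin{theorem}\label{thm:sing}
There is a table with one disk, all of whose points are accessible, which has a singular steady state when attached to equal Maxwellian baths.
\end{theorem}

The last result concerns the table of \cite{Y1}: the rectangle $[0,2N]\times[-1,1]$, open along its vertical sides, with disks of radius $R<1$ centered at $(2j-1,0)$.

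\begin{theorem}\label{thm:rect}
For the rectangle, with any values of the $\eta_j$, the following hold.
\begin{itemize}
\item[(a)] The head-on condition is satisfied, and the trapped particles are exactly those of \cite{Y1}. Thus Theorem \ref{thm:main} contains the main theorem of \cite{Y1}.
\item[(b)] If $\int|v_x|^{-1}d\nu=\infty$, as happens when the injection angle is uniform and independent of the speed, there is no steady state.
\item[(c)] If $N=1$ and the baths are Maxwellian with $T_L=T_R$, a steady state exists for all $\rho_L,\rho_R$.
\end{itemize}
\end{theorem}

\section{Outline of Proof of Theorems \ref{thm:ac} and \ref{thm:main}}\label{s:outline}

Let $F\subset\Gamma\times\mathbb R^2$ be the set of positions and velocities of a particle that is not trapped. Up to a null set, $F$ is the union of the regular flights whose ends are accessible or lie in openings, traversed at any speed.

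Fix $T,\rho>0$. The \emph{equilibrium process} is the one with all openings attached to the bath $(T,\rho)$. Let $\pi$ be the following probability measure. The particles form a Poisson process on $F$ of intensity $\rho(2\pi T^3)^{-1/2}e^{-|v|^2/2T}dq\,dv$, and independently the $\varphi_j$ are uniform and the $a_j$ are centered Gaussian with variance $T/\eta_j$. Then $\pi$ is equivalent to $m|_{\Omega^*}$.

On a bounded time interval, the injections for any two admissible $\nu$ have equivalent laws. Hence the null sets of $P_t(X,\cdot)$ do not depend on $\nu$.

\begin{proposition}\label{p:gibbs}
The measure $\pi$ is a steady state of the equilibrium process. Consequently, for every $\nu$, the measures $\mu\ll\pi$ are mapped by $P_t$ to measures $\mu P_t\ll\pi$.
\end{proposition}

\begin{proposition}\label{p:erg}
Suppose that every disk has an accessible point. Let $K\subset\Omega^*$ be such that, for each $t$, $P_t(X,K)=1$ for $\pi$-almost every $X\in K$. Then $\pi(K)$ is $0$ or $1$.
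\end{proposition}

\begin{proposition}\label{p:flush}
Assume the head-on condition. Let $X\in\Omega^*$ be a state from which the process is almost surely defined for all times. Then $m_0\ll P_t(X,\cdot)$ for all sufficiently large $t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ac} assuming Propositions \ref{p:gibbs} and \ref{p:erg}]
Let $\mu\ll m$ be a steady state. By invariance, $K=\{d\mu/d\pi>0\}$ satisfies the hypothesis of Proposition \ref{p:erg}, so $\mu$ is equivalent to $\pi$. If $\mu'$ were a different absolutely continuous steady state, then $(\mu-\mu')^+$ would be nonzero and invariant, but not equivalent to $\pi$. This is impossible. Uniqueness implies ergodicity, because the normalized restriction of $\mu$ to an invariant set is again a steady state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{p:gibbs}--\ref{p:flush}]
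Split a steady state as $\mu=\mu_a+\mu_s$ with $\mu_a\ll m$ and $\mu_s\perp m$. By Proposition \ref{p:gibbs}, $\mu_aP_t\le\mu_a$, and comparing masses gives equality. So $\mu_s$ is invariant too. If $\mu_s\ne0$, Proposition \ref{p:flush} gives $m_0\ll\mu_sP_t=\mu_s$ for large $t$, a contradiction. Hence $\mu\ll m$, and Theorem \ref{thm:ac} applies.

Let $G$ be the set of states from which, almost surely, the process is always defined and lies in $\Omega^*$ at all integer times $t\geq 0$. It has full $\mu$-measure and is absorbing for $P_1$. By Proposition \ref{p:flush} the chain $P_1$ on $G$ is $m_0$-irreducible and aperiodic. An irreducible aperiodic chain on a countably generated space that has an invariant probability $\mu$ converges to $\mu$ in total variation from $\mu$-almost every point \cite[Theorem 4]{RR}. Finally, $\|P_t(X,\cdot)-\mu\|_{TV}$ is nonincreasing in $t$.
\end{proof}

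\section{Proof of Proposition \ref{p:gibbs}}\label{s:gibbs}

For $\eta=1$ and the tables considered there, the invariance of $\pi$ is proved in \cite{EY}. We give the general argument.

Fix $t$ and the numbers of initial and injected particles. Think of a particle that is yet to be injected, or has already left, as moving freely in a separate half-plane attached to its opening. Lebesgue measure $dq\,dv$ in that half-plane corresponds to $v_\perp\,dt\,dq\,dv$ on the opening. We obtain a closed system with energy
\[
H=\tfrac12\sum_i|v_i|^2+\tfrac12\sum_j\eta_ja_j^2 .
\]
Free motion and reflections preserve $H$ and Lebesgue measure. So do collisions, because by \eqref{eq:rule} they preserve the flux measure $n\,dq\,dn\,du\,da$.

Almost every ray from an opening or an accessible point begins a regular flight, which again ends in an opening or at an accessible point. Simultaneous collisions have codimension one. By induction on the number of collisions, the data leading to a singular event or to a trapped particle form a null set. Collisions do not accumulate, since speeds are at most $\sqrt{2H}$ and flights between disks have lengths bounded below. The same is true backward in time.

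Therefore
\[
(X_0,\ \text{injections during }[0,t])\longmapsto(X_t,\ \text{exits during }[0,t])
\]
is an almost everywhere defined bijection. It preserves Lebesgue measure, $H$, and the total number $k$ of particles. The product of $\pi$ with the equilibrium Poisson law has density $c_1c_2^ke^{-H/T}$ on unordered configurations, with the same constants on both sides. So this product is preserved, and $X_t$ has law $\pi$. The second assertion follows because null sets do not depend on $\nu$. \qed

\section{Proof of Proposition \ref{p:erg}}\label{s:erg}

We may work with the equilibrium process started from $\pi$. Put $f=1_K$. By stationarity, $f(X_t)=f(X_0)$ almost surely for each $t$. Write $X+z$ for the state $X$ with one more particle $z\in F$, and set
\[
\Delta(z)=\int|f(X+z)-f(X)|\,d\pi(X).
\]
The image of $\pi\otimes dz$ under $(X,z)\mapsto X+z$ is equivalent to the restriction of $\pi$ to nonempty states. We shall show that $\Delta=0$ by working inward from the openings.

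\begin{lemma}\label{l:flight}
Along almost every flight, traversed at a given speed, $\Delta$ is almost everywhere constant. It vanishes on almost every flight that begins or ends in an opening.
\end{lemma}

\begin{proof}
Suppose that $z$ moves to $z_t$ in time $t$ without touching a disk. With the same injections, $X_0+z$ evolves into $X_t+z_t$. Since $X_t$ has law $\pi$, we get $\Delta(z)=\Delta(z_t)$ for almost every such $z$, and the first claim follows by Fubini's theorem. If instead $z$ has left by time $t$, then $X_0+z$ evolves into $X_t$, so $\Delta(z)=0$.

Finally, add one independent injection with a positive density during $(0,t)$. The law of the new injection sequence is absolutely continuous with respect to the old one. On the event that the extra particle is still on its first flight, at $z_t$, we get $f(X_t+z_t)=f(X_0)=f(X_t)$ almost surely. So $\Delta(z_t)=0$.
\end{proof}

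Describe a collision with $D_j$ by $(X,q,n,u)$, where $q\in\partial D_j$ and $X$ is the state just before the collision with the colliding particle omitted. Equivalently, describe it by $(X',q,n,w)$, where $X'$ is $X$ with $a_j$ replaced by $a_j'$. For small $s>0$ let $X_{-s},z_{-s}$ and $X'_s,z_s$ be obtained by free motion backward and forward from the collision. The collision data and $s$ are local coordinates on $\Omega$.

With positive probability there are no injections, so $f$ is almost everywhere invariant under the motion without injections. Thus almost every collision has a value $g$ such that, for almost every small $s$,
\[
f(X_{-s}+z_{-s})=g=f(X'_s+z_s),\qquad f(X_{-s})=f(X),\qquad f(X'_s)=f(X').
\]
Integrating and letting $s\to0$, we find that the values of $\Delta$ on the incoming and outgoing flights are
\begin{equation}\label{eq:trace}
\Delta_{\rm in}(q,n,u)=\int|g-f(X)|\,d\pi(X),\qquad
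\Delta_{\rm out}(q,n,w)=\int|g-f(X')|\,d\pi(X').
\end{equation}

Call a regular flight \emph{invisible} if $\Delta$ vanishes on almost all nearby flights, in both directions and at all speeds.

\begin{lemma}\label{l:spread}
If an invisible flight ends at $q\in\partial D_j$, then $f$ does not depend on $(\varphi_j,a_j)$, and every regular flight with an end at $q$ is invisible.
\end{lemma}

\begin{proof}
There are an arc $I$ around $q$ and an open interval $J\not\ni0$ such that, almost everywhere over $I$, $\Delta_{\rm in}=0$ when $u/n\in J$ and $\Delta_{\rm out}=0$ when $-w/n\in J$. By \eqref{eq:trace}, $f(X)=g=f(X')$ for almost every collision satisfying both conditions.

As $n$ varies, these pairs $(u,w)$ fill an open cone around one half of the line $w=-u$. By \eqref{eq:rule}, the pairs $(a,a')$ fill an open cone around one half of the line $a'=-a$. Freeze all coordinates except $a_j$. For each $a$ of one sign, $f$ is then almost everywhere constant near $a$ and near $-a$, with the same value. So $f$ does not depend on $a_j$. Under free motion for a fixed short time $f$ is invariant, while a change of $a_j$ produces an arbitrary change in the final $\varphi_j$. So $f$ does not depend on $\varphi_j$ either.

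It follows that $f(X)=f(X')$ at almost every collision with $D_j$. It also follows that $g=f(X'_s+z_s)$, as a function of $(X',q,n,w)$, does not depend on $a_j'$. For given $n$ and $w$ there is an interval of values of $a_j'$ for which $u/n\in J$, and there $g=f(X)=f(X')$. Hence $g=f(X)=f(X')$ at almost every collision on $I$. Now apply \eqref{eq:trace}.
\end{proof}

Regular flights with an end in an opening are invisible by Lemma \ref{l:flight}. Applying Lemma \ref{l:spread} along paths, we see that all regular flights with accessible ends are invisible, and that $f$ depends on no disk. So $\Delta=0$ almost everywhere on $F$, which means that $f$ does not depend on the particles either. Thus $f$ is almost everywhere constant. \qed

\section{Proof of Proposition \ref{p:flush}}\label{s:flush}

An \emph{input} is a finite sequence of injections. We call it regular if all the resulting flights are regular and no disk is hit by two particles at once. Near a regular input that leaves the table empty, the final state is a smooth function of the input and of the initial state. The next two lemmas adapt \cite{EJ,Y1}.

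\begin{lemma}\label{l:control}
Let the table be empty, with spins $a\in\mathbb R^N$, and let $1\le j\le N$, $b\in\mathbb R$, $\tau>0$. There is a regular input such that all particles enter and leave during $(0,\tau)$, the disk $D_j$ is hit once and acquires spin $b$, and $D_{j+1},\dots,D_N$ are not touched. Locally in $(a,b)$, the input can be chosen to depend smoothly on $(a,b)$.
\end{lemma}

\begin{proof}
We use induction on $j$. Take the path to $D_j$ given by the head-on condition. The change $a_j\to b$ determines $u$ and $w$ by \eqref{eq:rule}. Consider a collision at the end of the path with these values and a large normal speed $n$. Its incoming and outgoing flights are close to the last flight of the path. So both are regular, and both extend to paths to the opening that are close to the given one. This defines a round trip.

A particle follows this round trip provided that, at each intermediate collision, the disk has the one spin that produces the required direction. Normal speed is preserved at collisions, so all the speeds are comparable to $n$. For large $n$ the trip therefore takes less than $\tau/2$.

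The intermediate collisions are with disks $D_i$, $i<j$, and there are none if $j=1$. During the flight preceding each of them, set the required spin by the induction hypothesis. For smooth dependence, keep $n$ and the time intervals allotted to these auxiliary inputs fixed, and let the round trip vary smoothly with $(u,w)$.
\end{proof}

\begin{lemma}\label{l:density}
For every $Y\in\Omega_0$ and $\tau>0$ we have $m_0\ll P_\tau(Y,\cdot)$.
\end{lemma}

\begin{proof}
Fix a target $Y'\in\Omega_0$. Divide $(0,\tau)$ into $N$ intervals and devote them to $D_N,\dots,D_1$, in this order. In the first third of the interval of $D_j$, use Lemma \ref{l:control} to give $D_j$ a spin $b^*$ far from its target spin $b$. Then change $b^*$ to $b$ by an input lasting one third of the interval.

This second input may be delayed by any time $\theta$ less than one third of the interval. The delay changes the final angle $\varphi_j$ by $\theta(b^*-b)/R_j$. If $|b^*-b|$ is large, the target angle is attained for some such $\theta$. Later intervals do not touch $D_j$, so we reach $Y'$.

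At this input, the derivative of the final state with respect to the input is block triangular. Its diagonal blocks are onto, as one sees by varying $(\theta,b)$. The map is thus a submersion there. Hence $P_\tau(Y,\cdot)$ dominates a measure with almost everywhere positive density near $Y'$. Since $Y'$ was arbitrary, the lemma follows.
\end{proof}

By Lemma \ref{l:density} it remains to show that $P_t(X,\Omega_0)>0$ for some $t$. Define the \emph{level} of a non-trapped particle as follows. Count its tangential contacts with disks before it exits or hits a disk transversally. In the latter case, add the least number of flights in a path from the point of impact to an opening. We use induction on the sum of the levels in $X$.

If the sum is zero, all particles leave without touching a disk, and with positive probability no new ones have arrived by then.

Otherwise let $t$ be the first time at which particles of $X$ touch disks. They touch different disks, since the process is almost surely defined. For each of them there is an open set of spins that lowers its level. At a tangential contact, take $w$ of the same sign as $u$, so that the particle continues along its line. At a transversal hit, send it close to the first flight of a shortest path.

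During $(0,t)$ the particles of $X$ do not affect the disks. By Lemma \ref{l:density}, with positive probability all injected particles have left by time $t$ and the spins lie in the required open sets. The state $X_t$ then lies in $\Omega^*$ and has a smaller sum of levels. Almost surely the process is again defined from it. This completes the induction. \qed

\section{Proof of Theorem \ref{thm:none}}\label{s:none}

Here $\eta=1$, so a collision exchanges the spin with the tangential velocity. A particle that hits a nearly stopped disk thus leaves almost radially and carries the small spin with it. We use mirrors to return this spin to the disk multiplied by a factor of modulus less than one. Particles making the reverse trip undo the gain, but out of equilibrium they can be made the rarer kind.

We first treat $\rho_L\ne\rho_R$, and by symmetry we assume $\rho_L>\rho_R$.

\subsection{The table}

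Start with the square $[-1,1]^2$, open along its vertical sides, and a disk $D$ of radius $R=1/4$ at the origin. Put $q_L=(-R,0)$ and $q_R=(R,0)$. Fix $\frac12<r_R<r_L<\frac34$ such that
\[
\kappa=r_R/r_L<1\qquad\text{satisfies}\qquad\kappa\rho_L>\rho_R .
\]
We add three groups of obstacles, depending on a small $\epsilon>0$. A \emph{mirror} is one face of an obstacle of thickness $\epsilon^4$.

\medskip\noindent\textbf{The slab.} Take the strip
\[
-(R+\epsilon^3)\cos(\epsilon/r_L)\le x\le(R+\epsilon^3)\cos(\epsilon/r_R),
\]
and remove from it the set $|q|<R+\epsilon^3$ and the channel $|y-\frac12|<\epsilon$. This obstacle separates a left and a right chamber. The disk protrudes into them in two arcs $W_L\ni q_L$ and $W_R\ni q_R$, which we call \emph{windows}. Their lengths are asymptotic to $2R\epsilon/r_L$ and $2R\epsilon/r_R$.

\medskip\noindent\textbf{The loop.} Put $\epsilon'=\epsilon-\epsilon^{3/2}$. Over the range $|x+r_L|\le\epsilon'$ place mirrors along the parabola $|q|-y=r_L$ and along the line of slope $1$ through $(-r_L,\frac12)$. Over $|x-r_R|\le\epsilon'$ place mirrors along $|q|-y=r_R$ and along the line of slope $-1$ through $(r_R,\frac12)$.

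Both parabolas have their focus at the origin. A radial ray from $W_L$ that meets the left parabola at $x=-r_L+\xi$ goes up, crosses the channel, comes down along $x=r_R-\xi$, and arrives radially at $W_R$. The elevation angles of its two ends are $-\xi/r_L+O(\xi^2)$ and $-\xi/r_R+O(\xi^2)$. This happens for all radial rays from $W_L$ except a fraction $O(\epsilon^{1/2})$ near the ends of the window.

Let $s$ be arclength on $\partial D$ and $p$ the tangential component of the unit velocity, both counterclockwise. The flight map $(s,p)\mapsto(s',p')$ along the loop preserves $ds\wedge dp$. It takes $p=0$ to $p'=0$, and there $\partial s'/\partial s=-\kappa^{-1}(1+O(\epsilon))$. Therefore
\begin{equation}\label{eq:loop}
p'=-\kappa\,(1+O(\epsilon))\,p+O_\epsilon(p^2).
\end{equation}

Suppose a particle hits $W_L$ away from its ends when the spin $a$ is very small, and no other particle intervenes. It leaves its tangential velocity $u$ on the disk, travels along the loop, and takes $u$ back at $W_R$. We call this a \emph{passage} from left to right. By \eqref{eq:loop} it multiplies the spin by approximately $-\kappa$. A passage from right to left multiplies it by approximately $-1/\kappa$.

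\medskip\noindent\textbf{The brake.} The two radial rays from $W_L$ with elevations $\pm(\epsilon-\frac12\epsilon^{3/2})/r_L$ miss the loop. The upper one reaches the left opening, so the head-on condition holds. On the lower one, at $x=-\frac12$, place a flat mirror of length $\epsilon^4$ that sends it to $q_0=(-R,-\frac12)$. This point lies in the left chamber, at a distance of order $\epsilon^2$ from the slab.

Near $q_0$ consider two unit vector fields: the directions of the reflected radial rays, and the directions of the lines that go up to touch $D$ near $q_L$. Their integral curves are straight lines, so they are gradients of functions $S_1$ and $S_2$. A level curve of $S_1-S_2$ reflects the first field into the second. Place a mirror of length $\epsilon^4$ along the level curve through $q_0$.

The radial rays from a small closed arc $I\subset W_L$ are now turned into tangents to $D$. Let $h(s,p)$ be the distance from the origin to the line on which the ray $(s,p)$ leaves the second mirror. Then $h(s,0)=R$ for $s\in I$. The map from rays to lines is a local diffeomorphism, so $\partial_ph(s,0)\ne0$. Hence, for small $p$ of one sign, which we call \emph{favorable}, the ray returns to $D$ at an angle $\psi$ with
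\begin{equation}\label{eq:graze}
0<\cos\psi=\sqrt{1-h^2/R^2}\le C_\epsilon|p|^{1/2}.
\end{equation}

\subsection{Cooling the disk}

A particle is \emph{idle} if it will reach an opening without touching a disk. An injected particle is \emph{active} if its first flight ends on a disk. Let $Q(x)$ be the set of states in which all particles are idle and the spin of $D$ satisfies $0<|a|\le x$.

\begin{lemma}\label{l:cool}
For all small $\epsilon$ there are $\tau\ge1$ and $x_0>0$ such that
\[
P_\tau\big(X,Q(2^{-14}x)\big)\ge\tfrac12\qquad\text{whenever }x\le x_0\text{ and }X\in Q(x).
\]
\end{lemma}

\begin{proof}
In the limit $\epsilon=0$ the chambers are rectangles and the six mirrors are points. A ray leaving $q_L$ or $q_R$ moves away from the slab. Except for a discrete set of angles, it reaches the opening of its chamber without meeting a corner or one of these points. Given $\delta>0$, choose a compact symmetric set $\Psi$ of such angles with $\int_\Psi\frac12\cos\psi\,d\psi>1-\delta$.

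Call an active particle \emph{good} if it hits a window at an angle in $\Psi$, with speed in $[\delta,1/\delta]$, at distance at least $\delta\epsilon$ from the ends of the window. For small $\epsilon$, all such arrival data come from the bath of that chamber. By the invariance of $\lambda$, good particles are injected at the rates $\rho_L|W_L|(1-O(\delta))$ and $\rho_R|W_R|(1-O(\delta))$.

Every active particle crosses one of the two arcs of $|q|=R+\epsilon^3$ that lie outside the strip. Their lengths are asymptotic to $|W_L|$ and $|W_R|$. So, again by the invariance of $\lambda$, the remaining active particles are injected at a rate $O(\delta\epsilon)$.

If the spin is small enough, depending on $\epsilon$ and $\delta$, an undisturbed good particle makes one passage. It then leaves at an angle close to $\Psi$ and is idle. All this takes a time at most $C(\delta)$ from its injection.

Put $\tau=\Lambda/\epsilon$. The numbers $k_L,k_R$ of good particles injected on the two sides during $[0,\tau]$ are independent and Poisson. As $\epsilon\to0$ and then $\delta\to0$, their means tend to
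\[
2R\Lambda\rho_L/r_L>2R\Lambda\rho_R/r_R .
\]
Choose $\Lambda$ and then $K$ so large that, for small $\delta$ and $\epsilon$, with probability at least $0.9$,
\[
\kappa^{k_L-k_R}\le2^{-15}\qquad\text{and}\qquad k_L+k_R\le K .
\]
Next take $\delta$, and then $\epsilon$, so small that with probability at least $0.9$ all active particles are good and their injection times are more than $C(\delta)$ apart from each other and from $\tau$.

Finally choose $x_0$ so small that the description of a passage is valid for spins up to $2\kappa^{-K}x_0$. For small $\epsilon$ and $x_0$, the relative errors in \eqref{eq:loop} over $K$ passages amount to a factor less than $2$. On the intersection of the two events, the final spin is therefore nonzero and at most $2\kappa^{k_L-k_R}x\le2^{-14}x$ in modulus, and all particles are idle.
\end{proof}

\subsection{Stopping a particle}\label{s:stop}

Fix $\epsilon,\tau,x_0$ as in Lemma \ref{l:cool}, and suppose that a steady state $\mu$ exists. By Theorem \ref{thm:main}, $\mu(\Omega_0\cap Q(x_0))>0$. Consider the stationary process and a large integer $k$. Constants $c,C>0$ will not depend on $k$.

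We claim that, with $t_k=7k\tau$ and $L_k=c\,2^{7k}$, the event
\[
\mathcal E_k=\{X_0\in\Omega_0\ \text{ and }\ X_t\notin\Omega_0\text{ for all }t\in[t_k,L_k]\}
\]
satisfies
\begin{equation}\label{eq:lower}
\mathbb P(\mathcal E_k)\ge c\,k^{-3}2^{-6k}.
\end{equation}
The translates of $\mathcal E_k$ by the times $it_k$, $0\le i\le L_k/t_k$, are pairwise disjoint. Stationarity therefore gives $\mathbb P(\mathcal E_k)\le t_k/L_k\le Ck2^{-7k}$, which contradicts \eqref{eq:lower} for large $k$.

To prove \eqref{eq:lower}, start in $\Omega_0\cap Q(x_0)$. Require that exactly one active particle $z$ is injected during $[0,1]$, with the following properties. It travels straight from the left opening to the arc $I$, arriving from below at an angle close to $\pi/6$, and its speed satisfies $1.5k\tau\le1/|v|\le1.8k\tau$. The Maxwellian speed density is of order $|v|^2$ near zero, so this has probability at least $ck^{-3}$.

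The flight of $z$ to $I$ has length about $0.87$. Its next flight, through the brake, will have length about $1.31$ and speed about $0.87|v|$. Both flights therefore last between $(k+3)\tau$ and $3k\tau$. While in flight, $z$ has no influence on the rest of the system.

Fill the time between $1$ and the first collision of $z$ with consecutive intervals of length $\tau$, leaving a remainder of length between $\tau$ and $2\tau$. There are between $k$ and $3k$ such intervals. By Lemma \ref{l:cool} and the Markov property, with probability at least $2^{-3k}$ the rest of the system ends up in $Q(2^{-14k}x_0)$. In the remainder allow no active injection if the spin has the favorable sign. Otherwise allow exactly one, making a passage from left to right, which reverses the sign. This costs a constant factor in probability.

The particle $z$ now hits $I$ and leaves with $p=a/|v'|$, where its new speed $|v'|$ is of order $1/k$ and $|a|\le2^{-14k}x_0$. By \eqref{eq:graze}, it will return to $D$ with normal speed
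\[
n\le C|v'|\,|p|^{1/2}\le C2^{-7k}.
\]
It has left on the disk a nonzero spin of order $1/k$, which is less than $x_0$ for large $k$. So we can repeat the cooling during its second flight. With probability at least $c\,2^{-3k}$, the spin is again at most $2^{-14k}x_0$ in modulus when $z$ returns.

This second collision occurs before $t_k$, and $z$ leaves it with speed at most $C2^{-7k}$. It must travel at least the distance from $D$ to the rest of $\partial\Gamma$ before it can exit or collide again. So it stays in the table until time $L_k=c\,2^{7k}$. This proves \eqref{eq:lower}, and with it the theorem for $\rho_L\ne\rho_R$.

\subsection{Equal injection rates}

Now let $\rho_L=\rho_R=\rho$ and, by symmetry, $T_L>T_R$. We use a second disk to convert the difference in temperature into an excess of arrivals at $W_L$. The parameters $r_L,r_R$ will be chosen below.

Make the top and bottom sides of each chamber into openings, attached to the bath of that chamber. Set a second disk $D'$ into the slab in the same way as $D$, with radius $R+O(\epsilon^2)$ and center near $(0,-\frac35)$, so that both of its windows have length $B\epsilon$. It is hit head-on from the right opening. Let $W'$ be its left window, near $q'=(-R,-\frac35)$.

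Take the ellipse through $(-\frac9{10},-\frac35)$ with foci $q_L$ and $q'$. Place a mirror $M$ along the arc of it that catches the rays leaving $q'$ with elevation in $[\alpha,2\alpha]$. Here $\alpha$ is small and $B$ is large, both independent of $\epsilon$. The mirror $M$ obstructs neither the loop, nor the brake, nor the first flight of the particle $z$ of section \ref{s:stop}.

Rays from $W_L$ that hit $M$ land within $C\epsilon$ of $q'$, with $C$ independent of $\alpha,B,r_L$. For large $B$ they land on a fraction $O(1/B)$ of $W'$. Rays from $W'$ that hit $M$ land either on $W_L$ or on the slab nearby, and in the latter case they are reflected upward to an opening. All other rays from the four windows go straight to an opening, apart from the loop and a vanishing fraction aimed at small mirrors.

Rescale time, and positions in the windows, by $\epsilon$. As $\epsilon\to0$ the active particles form a Poisson sequence with independent marks and pass through the table one at a time. When the spin of $D$ is small enough, each makes at most five collisions. The longest itinerary is $W_R,W_L,W',W_L,W_R$. We count passages in this limiting process.

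Passages from right to left are made only by particles whose first hit is on $W_R$. Their rate is $\rho|W_R|$. Let $e=e(\alpha)>0$ be the measure, for $\frac12\cos\psi\,d\psi$, of the directions at $q_L$ that point to $M$. Particles whose first hit is on $W_L$ give passages from left to right at rate $\rho|W_L|(1-e)$.

There are also passages from left to right by particles whose first hit is on $W'$. We count only those for which the preceding active particle made its first hit on $D'$, and so left its own tangential velocity there. The law of the spin $w$ that they find then dominates $1-O(1/B)$ times
\[
\tfrac12\mathcal N(0,T_L)+\tfrac12\mathcal N(0,T_R).
\]
Their own normal speed $n$ is independent of $w$. At each point of $W'$ they arrive with intensity at least $\rho(1-O(\alpha n))\,T_L^{-1}ne^{-n^2/2T_L}dn$, where the error accounts for the incoming directions covered by $M$.

Without the errors, the density of the outgoing slope $w/n$ is continuous, and its value at $0$ is
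\[
\sqrt{\frac{\pi T_L}2}\cdot\frac12\Big(\frac1{\sqrt{2\pi T_L}}+\frac1{\sqrt{2\pi T_R}}\Big)=\frac\beta2,
\qquad\beta=\frac12\Big(1+\sqrt{\frac{T_L}{T_R}}\Big)>1 .
\]
Hence these particles leave $W'$ towards $M$ with intensity at least $\rho(\beta-o(1))\,d\lambda$, where $o(1)\to0$ as $\alpha\to0$ and $B\to\infty$. By the invariance of $\lambda$, the rays from $W'$ that reach $W_L$ have measure $e|W_L|$. The total rate of the counted passages from left to right is thus at least
\[
\rho|W_L|\big(1+e(\beta-1-o(1))\big).
\]
Fix $\alpha$ and $B$ so that the factor in parentheses exceeds $1$. Then choose $\kappa$ so close to $1$ that this rate exceeds $\rho|W_R|=\rho|W_L|/\kappa$.

The counted passages are functions of two consecutive marks, so they obey the law of large numbers. Uncounted passages are from left to right and only help. Include in the definition of $Q(x)$ a bound $A$ on the modulus of the spin of $D'$. For large $A$, $B$ and $\Lambda$, this bound holds at time $\tau=\Lambda/\epsilon$ with probability at least $0.9$. Indeed, with probability close to $1$ the last active particle makes its first hit on $D'$ and leaves there a spin with Gaussian tails.

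For every initial spin of $D'$, the limiting process has probability zero of sending a ray to the end of a window, to an edge of $M$, or to a small mirror other than along the loop. For fixed $\Lambda$, the true process therefore follows the limiting description with probability tending to one as $\epsilon\to0$, provided $x_0$ is small enough in terms of $\epsilon$. By compactness this is uniform over initial spins of $D'$ in $[-A,A]$.

The proof of Lemma \ref{l:cool} now goes through, with $k_L,k_R$ the numbers of passages in the two directions. Section \ref{s:stop} applies unchanged. This completes the proof of Theorem \ref{thm:none}. \qed

\section{Proofs of Theorems \ref{thm:sing} and \ref{thm:rect}}\label{s:last}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $\Gamma_0=\{|q|\le2\}\cup\{|q|\le3,\ y\le0\}$. The openings are the two segments of its boundary on the $x$-axis. Put a unit disk with $\eta=1$ at the origin. Points of the disk just below $(1,0)$ are seen from an opening. Nearly radial flights join each point off the $x$-axis to all nearby points, and slightly oblique flights join $(\pm1,0)$ to both halves of the circle. So every point is accessible.

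The walls are concentric with the disk, so each flight conserves the angular momentum $\ell=q\times v$. A collision exchanges $\ell$ with $a$. Consider the measure
\[
\pi^0=\Big(\delta(a)+\sum_i\delta(\ell_i)\Big)\,\pi ,
\]
where $\delta$ is the Dirac distribution. It is singular and carried by $\Omega^*$. It is finite, because $\int\delta(q\times v)e^{-|v|^2/2T}dv=\sqrt{2\pi T}/|q|$.

Mark the one quantity among $a,\ell_1,\ell_2,\dots$ that vanishes, and let the mark follow the exchanges. Each step in the proof of Proposition \ref{p:gibbs} preserves both Lebesgue measure and the marked quantity. So it preserves the induced measure on the zero set of that quantity.

A marked particle moves on a half-line through the origin. Outside the null event that this half-line is horizontal, it meets no corner and no opening, in either direction of time. The mark therefore never enters or leaves the table, and the other singular events remain null. The proof of Proposition \ref{p:gibbs} now shows that $\pi^0$, normalized, is a steady state.
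\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
(a) Nearby points of the open upper half of a disk are joined by an almost vertical flight. So any two points of that half are joined by a path meeting no other disk. The top of each disk is joined to the left opening by a segment. The same holds for the lower halves. Each of the two remaining points is joined by a segment to an opening or to one of the halves of the adjacent disk. Thus all points are accessible.

It follows that a particle is trapped exactly when it is at rest, or moves vertically on a line that misses the interiors of the disks. This is the definition in \cite{Y1}.

The disk $D_1$ is hit head-on along the $x$-axis. For $j>1$, go from the left opening to the top of $D_{j-1}$, then within its upper half to a point close to its rightmost point, and from there aim at the center of $D_j$.

(b) Consider the particles injected during $[0,t]$ that by time $t$ have moved a horizontal distance less than $1-R$. They are all still in the table. Their number is Poisson with mean $\int\min\{t,(1-R)/|v_x|\}\,d\nu$, which tends to infinity. So the particle number cannot have a stationary law.

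(c) Let $\mathcal R$ be the half-turn about the center of the disk. It exchanges the two openings and preserves counterclockwise tangential velocities. If the whole trajectory of one particle is replaced by its image under $\mathcal R$, we therefore get another solution of the dynamics, with the same history of the disk.

Take the two-sided stationary equilibrium process with parameters $(T_L,\frac12(\rho_L+\rho_R))$. By Proposition \ref{p:erg} it is ergodic, so it is empty at arbitrarily early times and every particle in it was injected. Independently for each particle, apply $\mathcal R$ or not, so that the particle enters from the left with probability $\rho_L/(\rho_L+\rho_R)$.

The result is a stationary solution whose injections are Poisson with the required intensities. Its state at any time is independent of the later injections. The law of that state is a steady state.
\end{proof}

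\end{document}
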